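\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\makeatletter\let\c@equation\c@thm\makeatother
\numberwithin{equation}{subsection}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\bT}{\mathbb T}
\newcommand{\aT}{\mathbf T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\ao}{\mathrm{ao}}
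\newcommand{\can}{\mathrm{can}}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\lb}{[\![}
\newcommand{\rb}{]\!]}

\title[Critical $\Lambda$-adic forms at all arithmetic weights]{Critical $\Lambda$-adic modular forms at all primes and all arithmetic weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Castella and Wang-Erickson introduced a Hida-type control theorem for critical slope overconvergent modular forms, for primes $p\ge5$, tame levels $N\ge5$, and weights $k\ge3$ with trivial character at $p$. We treat every prime, every tame level, every weight $k\ge2$ and every character at $p$. Integral control holds with exactly two exceptions: weight two with trivial character, and the odd branch of weight space when $p=2$ and $N>1$. In both cases we compute the error term and prove that no choice of flat module removes it. We also show that the critical Hecke algebra has a functional equation exchanging the weights $k$ and $2-k$. The proofs rest on a geometric construction of critical $\Lambda$-adic forms on the supersingular boundary of the Igusa tower.
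\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper determines the exact range in which overconvergent modular forms of critical slope obey a control theorem like Hida's \cite{Hida}. The best earlier result that we know is due to Castella and Wang-Erickson \cite[Thm.\ 1.1.1]{CWE}. It assumes that $p\ge5$, that $N\ge5$, that the weight is at least $3$, and that the character at $p$ is trivial. We remove these four restrictions and then study the structure of the resulting module.

\subsection{Main results about critical $\Lambda$-adic modular forms}

Let $p$ be any prime and let $N\ge1$ be prime to $p$. Let $\Lambda=\Z_p\lb\Z_p^\times\rb$ and $\Gamma=1+2p\Z_p$. The normalization $\tilde\Lambda$ of $\Lambda$ is a product of copies of $\Z_p\lb\Gamma\rb$, called \emph{branches}. It equals $\Lambda$ when $p$ is odd.

An \emph{arithmetic weight} is a pair $(k,\chi)$, where $k\in\Z_{\ge2}$ and $\chi:\Z_p^\times\to\cO^\times$ is a character of finite order with values in the integers of a finite extension $E/\Q_p$. An overconvergent form of weight $k$ is \emph{critical} if its $U$-slope is $k-1$. On such forms the operator $U'=\lr p_Np^{k-1}U^{-1}$ has slope zero. Let $M^{\dagger,\crit}_{k,\chi}$ be the $\cO$-lattice of critical forms of weight $k$, tame level $N$ and character $\chi$ at $p$ that is dual to its Hecke algebra (Definition \ref{defn: lattice}). We place it over the point
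\[
\phi_{k,\chi}:\tilde\Lambda\to\cO,\qquad [z]\mapsto z^{k-1}\chi(z)^{-1},
\]
and twist its Hecke operators away from $p$ by $\chi^{-1}$. A twist of this kind is anticipated in \cite[Rem.\ 3.4.3]{CWE}, where level at $p$ is left for future work.

Let $s\ge1$ be the number of supersingular points in $X_1(N)(\overline\F_p)$. Let $C=\prod_vW(\F_v)$, with $v$ running over the closed supersingular points. This is a Hecke module that is free of rank $s$ over $\Z_p$.

\begin{thm}[{\S\ref{subsec: control forms}}]\label{thm: main}
There is a finitely generated flat $\tilde\Lambda$-module $M^\crit_\Lambda$, with a $\tilde\Lambda$-linear action of $U'$ and of the Hecke operators of level $N$, whose fiber at each arithmetic weight is related to critical forms by a Hecke-equivariant map as follows.
\begin{enumerate}
\item Except in cases (2) and (3), there is an isomorphism
\[
M^\crit_\Lambda\otimes_{\tilde\Lambda,\phi_{k,\chi}}\cO\cong M^{\dagger,\crit}_{k,\chi}.
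\]
\item If $(k,\chi)=(2,1)$, there is an exact sequence
\[
0\to M^{\dagger,\crit}_{2,1}\to M^\crit_\Lambda\otimes_{\tilde\Lambda,\phi_{2,1}}\Z_p\to C\to0.
\]
\item If $p=2$, $N>1$ and $\chi(-1)=(-1)^{k-1}$, there is an exact sequence
\[
0\to M^\crit_\Lambda\otimes_{\tilde\Lambda,\phi_{k,\chi}}\cO\to M^{\dagger,\crit}_{k,\chi}\to\big(\cO/(2,\chi(5)-1)\big)^s\to0.
\]
\end{enumerate}
Both exceptions are unavoidable. On a branch containing a weight as in (2) or (3), no finitely generated flat Hecke module has fiber $M^{\dagger,\crit}_{k,\chi}$ at all of the arithmetic weights.
\end{thm}

The exception at $p=2$ comes from splitting forms by parity. It disappears when one works at level $Np^r$ without fixing the character.

\begin{thm}[{Theorem \ref{thm: flat} and \S\ref{subsec: control algebra}}]\label{thm: algebra}
For every $p$ and $N$ there is a Hecke algebra $\bT^\crit_\Lambda$ over $\Lambda$, finite and free over $\Z_p\lb\Gamma\rb$, with the following property. For $k\ge3$ and $p^r\ge3$, the quotient
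\[
\bT^\crit_\Lambda\big/\big([1+p^r]-(1+p^r)^{k-1}\big)
\]
is the Hecke algebra of critical overconvergent forms of weight $k$ and level $\Gamma_1(Np^r)$.
\end{thm}

By freeness, $\bT^\crit_\Lambda$ embeds in the product of its fibers in weights $k\ge3$. So for $p,N\ge5$ our objects are the ones defined in \cite[\S4.1]{CWE}.

\begin{rem}
In \cite[Def.\ 2.4.1]{CWE}, an overconvergent form is called cuspidal if it vanishes at the cusps of the ordinary locus. Every critical form of weight $k\ge2$ does so, by Theorem \ref{thm: comparison} and \eqref{eq: series}. With that definition, the theorems above include their cuspidal versions.
\end{rem}

\subsection{The anti-ordinary submodule and a functional equation}

The operator $\theta^{k-1}$, where $\theta=q\frac d{dq}$, sends ordinary forms of weight $2-k$ to critical forms of weight $k$. Following \cite{CWE}, write $M^\ao_\Lambda$ for the twist of Hida's module that interpolates these \emph{anti-ordinary} forms. Write $\cH^{1,\ord}_\Lambda$ for the ordinary coherent cohomology in degree one of Boxer--Pilloni \cite{BP}.

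\begin{thm}[{\S\ref{subsec: extension}}]\label{thm: extension}
For odd $p$ there are Hecke-equivariant exact sequences
\[
0\to M^\ao_\Lambda\to M^\crit_\Lambda\to Q_\Lambda\to0,\qquad
0\to\cH^{1,\ord}_\Lambda\to Q_\Lambda\to C/\Z_p\to0,
\]
in which $Q_\Lambda$ is $\Lambda$-flat and $\Lambda$ acts on $C/\Z_p$ through $\phi_{2,1}$.
\end{thm}

Away from the branch through weight two, this is the sequence of \cite[Thm.\ 1.1.3]{CWE}. On that branch it corrects the quotient stated there: Example \ref{eg: 27} shows that $Q_\Lambda$ need not be isomorphic to $\cH^{1,\ord}_\Lambda$.

Our last result says that the ordinary and anti-ordinary families play symmetric roles.

\begin{thm}[{\S\ref{sec: FE}}]\label{thm: FE}
For every $p$ and $N$, the ring $\bT^\crit_\Lambda$ has an involution $\iota$ given by
\[
[z]\mapsto[z]^{-1},\qquad T_\ell\mapsto[\ell]^{-1}T_\ell\ \ (\ell\ne p),\qquad
\lr d_N\mapsto\lr d_N,\qquad U'\mapsto\lr p_NU'^{-1}.
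\]
\end{thm}

Thus the fibers of $M^\crit_\Lambda$ at $(k,\chi)$ and $(2-k,\chi^{-1})$ agree up to twist, and Theorem \ref{thm: main} also describes the fibers in weights $k\le0$. In the remaining weight $k=1$, critical means ordinary, and Hida's theory applies.

\subsection{The method and earlier work}

We interpolate not a critical form $f$ itself, but a solution $x$ of $\theta^{k-1}x=f$ on the supersingular annuli. Such an $x$ can be chosen to be $U$-ordinary. It is then bounded, and its $p$-depletion extends over the ordinary locus. These conditions do not mention the weight, and they make sense modulo $p^m$ on the whole Igusa tower. They cut out a cofree module whose quotient by the locally constant functions is dual to $\bT^\crit_\Lambda$. The locally constant functions form the module $C$, which accounts for all of the error terms above.

The operator $U'$, the choice of lattice, and the idea that critical forms extend higher Hida theory by Hida theory are from \cite{CWE}. Primitives on supersingular annuli and the de Rham interpretation of $\theta^{k-1}$ are Coleman's \cite{Col96,Col97}, and the drop in rank at weight two can be read from his description of cohomology. Individual critical forms with level at $p$ are studied in \cite{BE,Ber}. Proposition \ref{prop: cofree} adapts arguments of Hida, Cais \cite{Cais} and Boxer--Pilloni. Our use of $U$ on the boundary is modeled on the use of $\psi$ in the theory of $(\varphi,\Gamma)$-modules \cite{CC}. The proofs of the four theorems do not use the results of \cite{CWE}, and we do not revisit its applications to bi-ordinary complexes.

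\subsection{Outline of the paper}

Section \ref{sec: forms} fixes conventions. Section \ref{sec: boundary} constructs $\bT^\crit_\Lambda$ and proves that it is free. Section \ref{sec: comparison} compares it with overconvergent forms after inverting $p$. Section \ref{sec: control} deduces the integral control theorems, and Section \ref{sec: FE} proves the functional equation.

\section{Modular curves and modular forms}\label{sec: forms}

This section collects standard facts. For a $\Z_p$-module $Y$ we put $\bar Y=Y/pY$ and $Y_\infty=Y\otimes\Q_p/\Z_p$. The Pontryagin dual is $Y^\vee$, and the continuous $\Z_p$-linear dual is $Y^*$. Let $r_0=1$ for odd $p$ and $r_0=2$ for $p=2$, so that $\Gamma=1+p^{r_0}\Z_p$.

\subsection{The Igusa tower}

For $r\ge r_0$, let $\Spf V_r$ classify ordinary generalized elliptic curves with an embedding of $\mu_{Np^r}$. This is a smooth affine formal curve for every $N$, because the automorphisms of an ordinary curve act faithfully on $\mu_{p^\infty}$ and $\Gamma$ is torsion-free. Katz's ring $V$ is the $p$-adic completion of $\bigcup_rV_r$. It carries diamond operators $\lr z$ for $z\in\Z_p^\times$ and $\lr d_N$ for $d\in(\Z/N)^\times$. For the following facts, see \cite{Katz73,Katz75,Gou} and \cite[Ch.\ 12]{KM}.

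\begin{enumerate}
\item[(I1)] The tower is a pro-\'etale $\Gamma$-torsor over $\Spf V_{r_0}$. If $p=2$ and $N>1$, it is a $\Z_2^\times$-torsor over the ordinary locus of $X_1(N)$.
\item[(I2)] Each curve $\Spec\bar V_r$ is geometrically connected. Its geometric points at infinity correspond bijectively to the $s$ supersingular points, and $\Z_p^\times$ fixes them. (The case $N\le4$ follows from the case of a larger level.)
\item[(I3)] The $q$-expansion $\sum a_nq^n$ at the cusp $\infty$ is injective on $V/p^m$ for all $m$.
\end{enumerate}

We write $t_n$, for $p\nmid n$, for the usual Hecke operators on $V$. They satisfy $a_1(t_nf)=a_n(f)$, and they are polynomials in the diamond operators and the $t_\ell$ with $\ell$ prime. Division by the canonical subgroup gives a lift $F$ of absolute Frobenius on each $V_r$, with $(Ff)(q)=f(q^p)$. The operator $U$ is defined by $pFU=\mathrm{Tr}_{V/F(V)}$. The $t_n$ and the diamond operators commute with one another and with $F$ and $U$. The derivation $\theta$ of $V$ commutes with $\lr d_N$, and
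\begin{equation}\label{eq: relations}
UF=1,\qquad \theta F=pF\theta,\qquad U\theta=p\theta U,\qquad \lr z\theta=z^2\theta\lr z.
\end{equation}
Also $t_n\theta=n\theta t_n$. The \emph{$p$-depletion} $\delta=1-FU$ is an idempotent that commutes with $\theta$ and satisfies $U\delta=\delta F=0$.

For $j\in\Z$, let $V^j_r\subset V$ be the submodule on which $1+p^r\Z_p$ acts by $z^j$. It is the module of sections of $\omega^j$ on $\Spf V_r$. The finite-order diamond operators on it are $\lr z_p=z^{-j}\lr z$.

\subsection{Overconvergent modular forms}\label{subsec: oc}

Let $M^\dagger_j(Np^r)\subset V^j_r[1/p]$ be the $\Q_p$-space of overconvergent forms \cite{Col97,Buz}. For $N\le4$, a form is overconvergent when its pullback to an auxiliary tame level $N'\ge5$ is.

Suppose that $N\ge5$. Let $\Spf V_0$ be the ordinary locus of $X=X_1(N)_{/\Z_p}$, put $A=V_0[1/p]$, and let $A^\dagger\subset A$ be the ring of overconvergent functions. The theory of the canonical subgroup gives the following.
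\begin{itemize}
\item $M^\dagger_0(Np^r)$ is finite \'etale over $A^\dagger$, and $M^\dagger_j(Np^r)$ is its twist by $\omega^j$. The base change of the latter to $A$ is $V^j_r[1/p]$.
\item $F$ preserves $A^\dagger$ and $M^\dagger_j(Np^r)$, and its linearization on this module is an isomorphism.
\item $M^\dagger_j(Np^r)$ is a union of Banach spaces on which $U$ is compact.
\end{itemize}
In particular, for every $N$, the subspace $M^{\dagger,\crit}_k(Np^r)$ of slope $k-1$ in weight $k$ is finite-dimensional.

\subsection{Conventions for Hecke algebras}

Our abstract Hecke algebra is
\[
\aT=\Lambda[(\Z/N)^\times]\big[T_\ell\ (\ell\ne p\text{ prime}),\ U'^{\pm1}\big].
\]
It acts on $M^{\dagger,\crit}_k(Np^r)$ by the operators $\lr d_N$ and
\[
[z]=z^{k-1}\lr z_p^{-1},\qquad T_\ell=\lr\ell_p^{-1}t_\ell,\qquad U'=\lr p_Np^{k-1}U^{-1}.
\]

\begin{defn}\label{defn: lattice}
Let $(k,\chi)$ be an arithmetic weight, and choose $r\ge r_0$ such that $\chi$ is trivial on $1+p^r\Z_p$. Then $M^{\dagger,\crit}_{k,\chi}$ is the set of $f\in M^{\dagger,\crit}_k(Np^r)\otimes E$ such that $\lr z_pf=\chi(z)f$ for all $z\in\Z_p^\times$ and $a_1(Tf)\in\cO$ for all $T\in\aT$.
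\end{defn}

This does not depend on $r$. For $\chi=1$ we take $\cO=\Z_p$, and we recover \cite[Def.\ 3.1.5]{CWE}.

\section{The boundary of the Igusa tower: $p$-integral aspects}\label{sec: boundary}

The goal of this section is to construct $\bT^\crit_\Lambda$ and prove that it is free. Overconvergence plays no role here.

\subsection{The boundary ring}

\begin{lem}
Let $\Spf R$ be a smooth affine formal curve over $\Z_p$, and let $K$ be the product of the local fields of $\Spec\bar R$ at infinity. The map $\bar R\to K$ lifts, uniquely up to unique isomorphism, to a $p$-adically complete and $p$-torsion-free $R$-algebra $\partial R$. This algebra is formally \'etale modulo every power of $p$. If $R\to R'$ is a finite flat map of such rings, then $\partial R'=\partial R\otimes_RR'$.
\end{lem}

\begin{proof}
Each local field is separable over the corresponding function field, and a uniformizer is a $p$-basis of both. So $\bar R\to K$ is flat and its cotangent complex vanishes. Existence, uniqueness and formal \'etaleness follow by deformation theory. The last claim holds modulo $p$, and hence holds by uniqueness.
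\end{proof}

Put $D_r=\partial V_r$, let $D$ be the $p$-adic completion of $\bigcup_rD_r$, and let $H=D/V$. The map $\bar V\to\bar D$ is injective, so $H$ is $p$-torsion-free and $p$-adically separated. Define $D^j_r\subset D$ in the same way as $V^j_r\subset V$.

By the lemma, pullbacks and traces along finite flat maps extend to boundary rings, and derivations extend uniquely. Hence $\lr z$, $\lr d_N$, $t_n$, $F$, $U$ and $\theta$ act on $D$ and $H$. The commutation of the Hecke and diamond operators with one another and with $F$ and $U$ persists, since it comes from diagrams of curves that commute and, where a trace is involved, are cartesian away from the cusps. The relations \eqref{eq: relations} also persist. The second and fourth follow from the uniqueness of extensions of derivations. The third follows from the second, because $\theta$ preserves $F(D)$ and therefore commutes with $\mathrm{Tr}_{D/F(D)}$.

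By (I2) we have $\bar D_r=\prod_v\F_v(\!(u)\!)$, where $u$ denotes a uniformizer at the point above $v$. By Hensel's lemma, $C=\prod_vW(\F_v)$ is a subring of $D_r$. It is fixed by all $\lr z$ and killed by $\theta$, and $F$ acts on it with finite order.

\subsection{Periodic sections}

An element is \emph{periodic} for an endomorphism $\varphi$ if it is fixed by $\varphi^n$ for some $n\ge1$.

\begin{defn}
Let $V_\infty^\ord$ be the group of $U$-periodic elements of $V_\infty$. Let $H^\ord_\infty$ be the group of $F$-periodic elements of $H_\infty$. Put
\[
\cB=\{x\in D_\infty: x\text{ is $U$-periodic and its image in $H_\infty$ is $F$-periodic}\}.
\]
The operator $U$ is bijective on $\cB$. We let $\aT$ act on $\cB$ by the operators $\lr d_N$ and
\[
[z]=z\lr z^{-1},\qquad T_\ell=[\ell]t_\ell,\qquad U'=\lr p_NU^{-1}.
\]
\end{defn}

Call an endomorphism $\varphi$ of a group \emph{split} if the group is the direct sum of its periodic part and a $\varphi$-stable subgroup on which every $\varphi^n-1$, $n\ge1$, is bijective.

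\begin{lem}\label{lem: lift}
Let $\varphi$ act on an exact sequence $0\to Y'\to Y\to Y''\to0$ of torsion abelian groups, and suppose that it is split on $Y'$. Then every periodic element of $Y''$ has a periodic lift.
\end{lem}

\begin{proof}
Take a lift $y$ and an $n$ with $(\varphi^n-1)y\in Y'$. After changing $y$ by an element of $Y'$, we may assume that $(\varphi^n-1)y$ is periodic. For a suitable multiple $m$ of $n$, the element $y'=(\varphi^m-1)y$ is then fixed by $\varphi^m$. So $\varphi^{mi}y=y+iy'$, which equals $y$ when $i$ kills $y'$.
\end{proof}

\begin{prop}\label{prop: cofree}
The sequence
\[
0\to V^\ord_\infty\to\cB\to H^\ord_\infty\to0
\]
is exact. The Pontryagin dual of each term is finite free over $\Z_p\lb\Gamma\rb$. If $p=2$ and $N>1$, these duals are finite free over $\Lambda$.
\end{prop}

\begin{proof}
We first show that $U$ is split on $\bar V$ and on $V_\infty$. On $\bar D_r$ we have $U(a^pb)=aU(b)$. The ring $\F_v\lb u\rb$ is finite over its subring of $p$th powers. Hence $U$ takes poles of order at most $n$ to poles of order at most $\lceil n/p\rceil+c$, with $c$ depending only on $r$. So there is a constant $c_r$ such that
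\begin{equation}\label{eq: poles}
\text{for each $x\in\bar D_r$ and all large $n$, $U^nx$ has poles of order at most $c_r$.}
\end{equation}
Only finitely many elements of $\bar V_r$ satisfy this bound. Thus the periodic part of $\bar V_r$ is finite, and $U$ is locally finite on $\bar V$. By d\'evissage it is locally finite on $V_\infty$. Fitting's lemma now shows that $U$ is split on both groups, with projector $e=\lim U^{n!}$.

Next we show that $F$ is split on $\bar H=\bigcup_r\bar H_r$, where $\bar H_r=\bar D_r/\bar V_r$. For $n\ge1$, the group $J_n=\prod_vu^n\F_v\lb u\rb$ injects into $\bar H_r$, and it has finite index by Riemann--Roch. The $J_n$ make $\bar H_r$ profinite, and $FJ_n\subset J_{pn}$. So $F^{n!}$ converges to an idempotent, and $F$ is topologically nilpotent on its kernel. Its image meets $J_1$ trivially, so it is finite and equals the periodic part. These decompositions are compatible as $r$ varies.

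An $F$-periodic element is $U$-periodic, since $UF=1$. Exactness therefore follows from Lemma \ref{lem: lift}, applied to $U$ on $0\to V_\infty\to D_\infty\to H_\infty\to0$.

Let $Y$ be $V^\ord_\infty$ or $H^\ord_\infty$. Applying Lemma \ref{lem: lift} to multiplication by $p$ on $V_\infty$ or $H_\infty$ shows that $Y$ is divisible. Let $G=\Gamma$, or let $G=\Z_2^\times$ if $p=2$ and $N>1$. By (I1), the groups $H^i(G,\bar V)$ and $H^i(G,\bar D)$ vanish for $i>0$. Hence $H^1(G,\bar H)=0$, and $\bar H^G\subset\bar H_{r_0}$. Since $Y[p]$ is a $G$-stable direct summand of $\bar V$ or $\bar H$, we find that $H^1(G,Y[p])=0$ and that $Y[p]^G$ is finite.

Dually, $Y^\vee$ is finitely generated over the local ring $\Z_p\lb G\rb$, it has no $p$-torsion, and $\mathrm{Tor}_1^{\F_p\lb G\rb}(Y^\vee/p,\F_p)=0$. So $Y^\vee$ is free, and therefore so is $\cB^\vee$. The substitution $[z]=z\lr z^{-1}$ is an automorphism of $\Z_p\lb G\rb$ and does not affect this.
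\end{proof}

\subsection{A $q$-expansion principle}

On $\bar D$ the map $F$ is the $p$th power, so its periodic part is $\bar C$. By d\'evissage, $C_\infty$ is the $F$-periodic part of $D_\infty$. In particular it is a $\aT$-submodule of $\cB$, on which $[z]$ acts by $z$.

The image of $x\in\cB$ in $H_\infty$ lies in $FH_\infty$, so $\delta x\in V_\infty$. We may therefore define
\[
a(x)=a_1(\delta x)\in\Q_p/\Z_p.
\]
This functional vanishes on $C_\infty$.

\begin{defn}
Let $\bT=\bT^\crit_\Lambda$ be the image of $\aT$ in $\mathrm{End}(\cB/C_\infty)$, and let $P=\cB^\vee$.
\end{defn}

\begin{thm}\label{thm: flat}
The map $T\mapsto a\circ T$ gives an exact sequence of $\aT$-modules
\begin{equation}\label{eq: TPC}
0\to\bT\to P\to C^*\to0.
\end{equation}
The algebra $\bT$ is finite free over $\Z_p\lb\Gamma\rb$.
\end{thm}

\begin{proof}
Suppose that $x\in\cB$ satisfies $a(Tx)=0$ for all $T\in\aT$. For $p\nmid n$ and $i\ge0$ we get $a_n(\delta U^ix)=a(t_nU^ix)=0$. The other coefficients of $\delta U^ix$, including the constant term, vanish because $U\delta=0$. By (I3), $U^ix=FU^{i+1}x$ for all $i$. Choosing $m\ge1$ with $U^mx=x$, we obtain $x=F^mU^mx=F^mx$. So $x\in C_\infty$.

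It follows that $\aT\cdot a$ is dense in $(\cB/C_\infty)^\vee$. It is also closed, being a submodule of a finitely generated $\Lambda$-module. So $(\cB/C_\infty)^\vee$ is cyclic with generator $a$, which proves \eqref{eq: TPC}. Over $\Z_p\lb\Gamma\rb$, the module $P$ is finite free and $C^*$ has projective dimension one. Hence $\bT$ is finite free.
\end{proof}

We will use the Tate module
\[
B=P^*=\{x\in D: p^{-m}x\in\cB\text{ for all }m\}.
\]
We have $\delta B\subset V$, and we again write $a(x)=a_1(\delta x)\in\Z_p$. The dual of \eqref{eq: TPC} is
\begin{equation}\label{eq: CBT}
0\to C\to B\to\bT^*\to0,\qquad x\mapsto\big(T\mapsto a(Tx)\big).
\end{equation}
For $k\in\Z$ and $r\ge r_0$, put $\xi_{k,r}=[1+p^r]-(1+p^r)^{k-1}$. Then
\[
B^{2-k}_r:=B\cap D^{2-k}_r=(P/\xi_{k,r}P)^*
\]
is finite free over $\Z_p$, and $U$ is an automorphism of it. In the same way, $eV^{j}_r$ has finite rank for every $j$.

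\section{Comparison with critical overconvergent forms}\label{sec: comparison}

Throughout this section we fix $k\ge2$ and $r\ge r_0$, and we write $\Theta=\theta^{k-1}$.

\subsection{The comparison theorem}

\begin{thm}\label{thm: comparison}
The operator $\Theta$ induces a $\aT$-equivariant surjection
\[
B^{2-k}_r[1/p]\to M^{\dagger,\crit}_k(Np^r)
\]
satisfying $a_1(\Theta x)=a(x)$. Its kernel is zero for $k\ge3$ and is $C[1/p]$ for $k=2$.
\end{thm}

The next two subsections prepare for the proof. In them we assume $N\ge5$, abbreviate $M^\dagger_j(Np^r)$ to $M^j$, and write $M^j_R=M^j\otimes_{A^\dagger}R$.

\subsection{The supersingular annuli}

Lift the supersingular divisor to a divisor $S\subset X$ that is \'etale over $\Z_p$, with local equations $u_v$. Let $K_v=W(\F_v)[1/p]$. We use three rings of Laurent series in $u_v$ over $K_v$:
\begin{itemize}
\item $\cE_v$, the fraction field of the $p$-adic completion of $W(\F_v)(\!(u_v)\!)$;
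\item the Robba ring $\cR_v$, of series converging on some annulus $\rho<|u_v|<1$;
\item $\cE^\dagger_v=\cE_v\cap\cR_v$, a henselian discretely valued field with completion $\cE_v$.
\end{itemize}
Let $\cE$, $\cR$ and $\cE^\dagger$ be their products over $v$. Then $\cE=(\partial V_0)[1/p]$ and $A^\dagger\subset\cE^\dagger$. We have $M^j_A=V^j_r[1/p]$, and \'etale descent gives $M^j_\cE=D^j_r[1/p]$.

The rational function $u_v$ is a ratio of elements of $A^\dagger$, so $F(u_v)\in\cE^\dagger_v$. Hence $F$ restricts to a Frobenius lift on $\cE_v^\dagger$ and extends to $\cR_v$. Each of the three rings is free over its image under $F$, with basis $1,u_v,\dots,u_v^{p-1}$. Therefore $F$ and $U$ act compatibly on these rings. They also act on $M^j_{\cE^\dagger}$ and $M^j_\cR$, where $U(Fm\otimes c)=m\otimes Uc$.

\begin{lem}\label{lem: ML}
Inside $M^j_\cE$ we have $M^j_A+M^j_{\cE^\dagger}=M^j_\cE$ and $M^j_A\cap M^j_{\cE^\dagger}=M^j$.
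\end{lem}

\begin{proof}
As $M^j$ is projective over $A^\dagger$, it suffices to show that $\cE^\dagger/A^\dagger\to\cE/A$ is bijective. Let $L_n=\prod_vu_v^{-n}W(\F_v)\lb u_v\rb$, and choose $c\ge0$ with $H^1(X,\cO_X(cS))=0$. Then $H^0(X,\cO_X(nS))$ surjects onto $L_n/L_c$ for $n\ge c$.

Modulo $L_c[1/p]$, an element of $\cE$ is therefore a sum $\sum_np^{m_n}f_n$ with $f_n\in H^0(X,\cO_X(nS))$ and $m_n\to\infty$. This sum lies in $A$. For an element of $\cE^\dagger$, the $m_n$ can be taken to grow at least linearly, and then the sum lies in $A^\dagger$. Finally, $A\cap L_c[1/p]=H^0(X,\cO_X(cS))[1/p]\subset A^\dagger$. So both quotients equal $L_c[1/p]/H^0(X,\cO_X(cS))[1/p]$.
\end{proof}

We will also need a boundedness criterion.

\begin{prop}[{Kedlaya \cite[Prop.\ 1.2.6]{Ked08}}]\label{prop: Kedlaya}
Let $G$ be a square matrix over the valuation ring of $\cE^\dagger_v$, and let $\mathbf x$ be a column vector over $\cR_v$. If $\mathbf x-GF(\mathbf x)$ has entries in $\cE^\dagger_v$, then so does $\mathbf x$.
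\end{prop}

\subsection{De Rham cohomology}

The following lemma is essentially Coleman's \cite{Col96,Col97}. We give an argument that applies to every $p$.

\begin{lem}\label{lem: dR}
The operator $\Theta$ sends $M^{2-k}_R$ to $M^k_R$ for $R=A^\dagger$ and $R=\cE^\dagger$. It extends to $R=\cR$, where it still satisfies $\Theta F=p^{k-1}F\Theta$ and $U\Theta=p^{k-1}\Theta U$. Moreover:
\begin{enumerate}
\item $M^k/\Theta M^{2-k}$ is finite-dimensional.
\item The kernel and cokernel of $\Theta:M^{2-k}_\cR\to M^k_\cR$ are finite-dimensional, and every eigenvalue of $U$ on the cokernel has slope $(k-2)/2$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $n=k-2$, and let $(\cH,\nabla)$ be the relative de Rham cohomology of the universal curve, with logarithmic poles at the cusps. In characteristic zero, the Kodaira--Spencer isomorphism shows that a section $g$ of $\omega^{-n}$ has a unique lift $\tilde g$ to $\Sym^n\cH$ with $\nabla\tilde g\in\omega^n\otimes\Omega^1(\log)=\omega^k$. It also shows that $g\mapsto\nabla\tilde g$ has the same kernel and cokernel as $\nabla$. This applies over $M^0_R$ for each of our rings $R$.

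Over $V$, and hence over $D$, the bundle $\cH$ has a basis $\omega_\can,\eta$ with $\nabla_\theta\omega_\can=\eta$ and $\nabla_\theta\eta=0$. In this basis
\[
\tilde g=\sum_{i=0}^n\frac{(-\theta)^ig}{i!}\,\omega_\can^i\eta^{n-i},\qquad
\nabla_\theta\tilde g=\frac{(-1)^n}{n!}\,\Theta g\cdot\omega_\can^n.
\]
So $\Theta$ is a constant multiple of $g\mapsto\nabla\tilde g$, which defines it over each $R$. The relations with $F$ and $U$ pass from $\cE^\dagger$ to $\cR$ by continuity. The quotient by the canonical subgroup induces a horizontal $F$-semilinear map $\Phi$ on the de Rham complex. It multiplies $\omega_\can$ and $dq/q$ by $p$, so $\Phi=p^{k-1}F$ on $\omega^k$.

(1) After removing the cusps, $M^0\otimes\Sym^n\cH$ is an overconvergent $F$-isocrystal on a smooth affine curve. Its rigid cohomology is finite-dimensional \cite[Thm.\ 1.2.1]{Ked06}. It remains to see that $M^k/\Theta M^{2-k}$ injects into its $H^1$. On an annulus around a cusp, $\Theta$ acts on Laurent series in a root of $q$ as $(q\frac d{dq})^{k-1}$. If $\Theta g$ has no negative terms, then neither does $g$, and $g$ extends over the cusp.

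(2) By (I2), $M^0_{\cE_v}$ is a finite unramified field extension of $\cE_v$ with residue field $\F_v(\!(u)\!)$. So $M^0_{\cE_v^\dagger}$ is the corresponding extension of $\cE_v^\dagger$. It follows that $M^0_{\cR_v}$ is again a Robba ring over $K_v$, in a lift $u$ of the uniformizer; see \cite{Mat} or \cite[\S3]{Ked05}. Its de Rham cohomology groups are $K_v$ and $K_v\,du/u$, and Frobenius multiplies the class of $du/u$ by $p$.

On the residue disc of $v$, the $F$-isocrystal $\cH$ is constant, with fiber the crystalline cohomology $\cH_v$ of the supersingular curve at $v$ \cite{BO}. Its slope is $1/2$. The kernel and cokernel at $v$ are therefore $\Sym^n\cH_v$ and $\Sym^n\cH_v\cdot du/u$. On the cokernel, $\Phi$ has slope $n/2+1$, so $F$ has slope $-n/2$ and $U=F^{-1}$ has slope $n/2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm: comparison}}

\begin{proof}
\emph{Step 1: formal properties.} For $x\in B$ we have $x=\sum_{n<m}F^n\delta U^nx+F^mU^mx$. Applying $\Theta$ and letting $m\to\infty$ gives
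\begin{equation}\label{eq: series}
\Theta x=\sum_{n\ge0}p^{n(k-1)}F^n\Theta\,\delta U^nx\ \in V.
\end{equation}
Hence $a_1(\Theta x)=a(x)$ and $t_\ell\Theta x=\ell^{k-1}\Theta t_\ell x$. By \eqref{eq: relations}, $\Theta$ maps $B^{2-k}_r$ into $V^k_r$, the image has $U$-slope $k-1$, and the two actions of $\aT$ correspond. If $\Theta x=0$, then $a(Tx)=0$ for all $T$, so $x\in C$ by \eqref{eq: CBT}. Since $\theta C=0$ and $C$ has weight zero, the kernel is as stated.

It remains to show that the image consists of overconvergent forms and contains every critical form. Pullback and trace between tame levels $N$ and $N'$ preserve $V$ and commute with $F$, $U$, $\theta$ and $\lr z$. Their composite is multiplication by the degree. So both claims descend from $N'$ to $N$, and we may assume $N\ge5$. Put $j=2-k$.

\emph{Step 2: the image is overconvergent.} On each Banach space in \S\ref{subsec: oc}, the compact operator $U$ has no negative slopes. By Riesz theory, $U^{n!}$ converges there to the projector onto slope zero. So $e$ preserves $M^j$. As $M^j$ is dense in $M^j_A$ and $eM^j_A$ is finite-dimensional, we get $eM^j_A=eM^j$.

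Let $h$ be the characteristic polynomial of $U$ on $B^j_r$. Its roots are units, so $h(U)$ is bijective on $(1-e)M^j$ and on $(1-e)M^j_A$. Let $x\in B^j_r$. By Lemma \ref{lem: ML}, we can write $x=x'+g$ with $x'\in M^j_{\cE^\dagger}$ and $g\in M^j_A$, and then
\[
h(U)g=-h(U)x'\in M^j_A\cap M^j_{\cE^\dagger}=M^j.
\]
Hence $(1-e)g\in M^j$. Also $eg\in M^j$. So $x\in M^j_{\cE^\dagger}$, and $\Theta x\in M^k_A\cap M^k_{\cE^\dagger}=M^k$.

\emph{Step 3: critical forms have ordinary primitives.} We have $(k-2)/2\ne k-1$. By Lemma \ref{lem: dR}(2), every critical form lies in $\Theta M^j_\cR$, and the preimage of $M^{\dagger,\crit}_k(Np^r)$ in $M^j_\cR$ is finite-dimensional and $U$-stable. Let $\Pi$ be its part of slope zero. Since $U\Theta=p^{k-1}\Theta U$, the map $\Theta:\Pi\to M^{\dagger,\crit}_k(Np^r)$ is surjective. We will show that $\Pi\subset B^j_r[1/p]$.

\emph{Step 4: $\delta\Pi\subset M^j$.} On a finite-dimensional space, $UF=1$ implies $\delta=0$. By Lemma \ref{lem: dR}, this applies to $M^k/\Theta M^j$ and to the kernel of $\Theta$ on $M^j_\cR$. Let $x\in\Pi$. The first case gives $\delta\Theta x=\Theta g$ for some $g\in M^j$. Then $\Theta(\delta x-g)=0$, so the second case gives $\delta x=\delta g\in M^j$.

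\emph{Step 5: the primitives are bounded.} Choose a $\Z_p$-lattice $\Pi^\circ\subset\Pi$ on which $U$ is bijective. Take a basis $(x_i)$ and write $Ux_i=\sum_lc_{il}x_l$ with $c_{il}\in\Z_p$. By Step 4,
\[
x_i-\sum_lc_{il}Fx_l\in M^j.
\]
By density, $M^j_{\cE^\dagger_v}$ has a basis that is also a basis of the $v$-component of the lattice $D^j_r$. The matrix of $F$ in this basis is integral. Proposition \ref{prop: Kedlaya}, applied to the vector of all coordinates of all the $x_i$, shows that $\Pi\subset M^j_{\cE^\dagger}$.

After scaling, $\Pi^\circ\subset D^j_r$, and then $\delta\Pi^\circ\subset D\cap V[1/p]=V$. So $x\equiv F^nU^nx\pmod V$ for all $x\in\Pi^\circ$ and $n\ge0$. Given $m$, choose $n\ge1$ with $U^n=1$ on $\Pi^\circ/p^m$. Then $U^n$ fixes $p^{-m}x\in D_\infty$, and $F^n$ fixes its image in $H_\infty$. Thus $\Pi^\circ\subset B^j_r$.
\end{proof}

\section{Control theorems}\label{sec: control}

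We now combine the freeness of Section \ref{sec: boundary} with the rational comparison of Section \ref{sec: comparison}.

\subsection{Control of the Hecke algebra}\label{subsec: control algebra}

The element $\xi=\xi_{k,r}$ is injective on $P$ with $\Z_p$-free cokernel, so it is surjective on $B$. The snake lemma applied to \eqref{eq: CBT} gives an exact sequence
\begin{equation}\label{eq: four}
0\to C[\xi]\to B^{2-k}_r\to(\bT/\xi\bT)^*\to C/\xi C\to0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm: algebra}]
Freeness is Theorem \ref{thm: flat}. For $k\ge3$, $\xi$ acts on $C$ by a non-zero scalar. By \eqref{eq: four} and Theorem \ref{thm: comparison},
\[
M^{\dagger,\crit}_k(Np^r)\cong\Hom_{\Z_p}(\bT/\xi\bT,\Q_p)
\]
as $\aT$-modules. The ring $\bT/\xi\bT$ is $\Z_p$-free, so it acts faithfully on this space.
\end{proof}

\subsection{Control of forms}\label{subsec: control forms}

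Write $\tilde\Lambda=\prod_\epsilon\Lambda_\epsilon$ as the product of its branches. For a $\Lambda$-module $Y$, let $Y_\epsilon$ be the quotient of $Y\otimes_\Lambda\Lambda_\epsilon$ by its $p$-power torsion.

\begin{defn}
The module of \emph{critical $\Lambda$-adic forms} is
\[
M^\crit_\Lambda=\prod_\epsilon\Hom_{\Lambda_\epsilon}(\bT_\epsilon,\Lambda_\epsilon).
\]
\end{defn}

Let $\epsilon_2$ be the branch through $\phi_{2,1}$. For $p=2$ there is one other branch, which we call \emph{odd}. It contains the weights with $\chi(-1)=(-1)^{k-1}$.

\begin{lem}\label{lem: branches}
Each $P_\epsilon$ is free over $\Lambda_\epsilon$ and contains $\bT_\epsilon$, and
\[
P_\epsilon/\bT_\epsilon=
\begin{cases}
C^*&\text{if }\epsilon=\epsilon_2,\\
C^*/2C^*&\text{if $p=2$, $N>1$ and $\epsilon$ is odd},\\
0&\text{otherwise}.
\end{cases}
\]
The module $\bT_\epsilon$ is free in the first and third cases, and is not free in the second.
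\end{lem}

\begin{proof}
If $p=2$ and $N=1$, then $\lr{-1}=1$ on $D$. So $P_{\epsilon_2}=P$ and $\bT_{\epsilon_2}=\bT$, while both modules vanish on the odd branch.

In all other cases $P$ is projective over $\Lambda$ by Proposition \ref{prop: cofree}, so $P_\epsilon=P\otimes_\Lambda\Lambda_\epsilon$ is free. The map $\bT_\epsilon\to P_\epsilon$ is injective because $\Lambda_\epsilon[1/p]$ is a direct factor of $\Lambda[1/p]$. By \eqref{eq: TPC} its cokernel is $C^*\otimes_\Lambda\Lambda_\epsilon$, which is as listed. Finally, $C^*$ has projective dimension one over $\Lambda_\epsilon$, while $C^*/2C^*$ has projective dimension two.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
In the second case of Lemma \ref{lem: branches}, $\bT_\epsilon$ has finite index in $P_\epsilon$, so the two modules have the same $\Lambda_\epsilon$-dual. Hence $M^\crit_\Lambda$ is finite free on every branch.

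Let $\phi=\phi_{k,\chi}$ lie on the branch $\epsilon$, and suppose that $(k,\chi)\ne(2,1)$. Choose $r$ as in Definition \ref{defn: lattice} and tensor \eqref{eq: four} with $E$. The group $\Z_p^\times$ acts semisimply on each term, and $C$ does not contribute to the $\phi$-eigenspace. By Theorem \ref{thm: comparison}, the map $f\mapsto(T\mapsto a_1(Tf))$ identifies $M^{\dagger,\crit}_{k,\chi}[1/p]$ with $\Hom_E(\bT\otimes_\phi E,E)$. Definition \ref{defn: lattice} now reads
\begin{equation}\label{eq: dual lattice}
M^{\dagger,\crit}_{k,\chi}=\Hom_\cO(\bT_\epsilon\otimes_\phi\cO,\cO).
\end{equation}

(1) Here $\bT_\epsilon$ is free, so the right side of \eqref{eq: dual lattice} is $M^\crit_\Lambda\otimes_\phi\cO$.

(2) Take $\epsilon=\epsilon_2$ and $\xi=\xi_{2,r_0}$. The argument for \eqref{eq: four}, applied to $\bT_\epsilon\subset P_\epsilon$, gives
\[
0\to C\to(P_\epsilon/\xi P_\epsilon)^*\to(\bT_\epsilon/\xi\bT_\epsilon)^*\to C\to0.
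\]
Since $\bT_\epsilon$ is free, $(\bT_\epsilon/\xi\bT_\epsilon)^*$ is the fiber of $M^\crit_\Lambda$. The kernel of its map to $C$ is saturated, and by Theorem \ref{thm: comparison} it spans $M^{\dagger,\crit}_{2,1}[1/p]$. So this kernel is $M^{\dagger,\crit}_{2,1}$.

(3) Here $M^\crit_\Lambda\otimes_\phi\cO=\Hom_\cO(P_\epsilon\otimes_\phi\cO,\cO)$. The torsion-free quotient of $\bT_\epsilon\otimes_\phi\cO$ is a sublattice of $P_\epsilon\otimes_\phi\cO$ with cokernel
\[
(C^*/2C^*)\otimes_\phi\cO=\big(\cO/(2,\phi([5])-5)\big)^s=\big(\cO/(2,\chi(5)-1)\big)^s.
\]
Dualizing and using \eqref{eq: dual lattice} gives the sequence.

It remains to show that the exceptions are unavoidable. On the branch $\epsilon_2$, the rank of $M^{\dagger,\crit}_{2,1}$ is $s$ less than the rank at every other arithmetic weight. This is impossible for the fibers of a finite flat module.

In case (3), suppose that a $\aT$-module $M'$, finite free over $\Lambda_\epsilon$, has fiber $M^{\dagger,\crit}_{k,1}$ for every odd $k\ge3$. By \eqref{eq: dual lattice}, the fibers of its $\Lambda_\epsilon$-dual are cyclic over $\aT$. By Nakayama's lemma this dual is $\aT/I$ for some ideal $I$. Both $\aT/I$ and $\bT_\epsilon$ are finite and torsion-free over $\Lambda_\epsilon$, so each embeds in the product of its $\Q_2$-fibers at these weights. Hence each is the image of $\aT$ in $\prod_k\mathrm{End}(M^{\dagger,\crit}_{k,1})$. Then $\bT_\epsilon=\aT/I$ is free, contrary to Lemma \ref{lem: branches}.
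\end{proof}

\subsection{The anti-ordinary submodule}\label{subsec: extension}

Let $p$ be odd, so that $M^\crit_\Lambda=\Hom_\Lambda(\bT,\Lambda)$. The dual $\bT^\ao$ of $V^\ord_\infty/(\Q_p/\Z_p)$ is Hida's ordinary Hecke algebra, regarded as a quotient of $\aT$ through our twisted action. Put
\[
M^\ao_\Lambda=\Hom_\Lambda(\bT^\ao,\Lambda),\qquad
\cH^{1,\ord}_\Lambda=\Hom_\Lambda\big((H^\ord_\infty)^\vee,\Lambda\big).
\]
The second module is that of \cite{BP}, because compactly supported coherent $H^1$ of an affine curve is the quotient of the sections on the boundary by the global sections.

\begin{proof}[Proof of Theorem \ref{thm: extension}]
By (I2), $V_\infty\cap C_\infty=\Q_p/\Z_p$. Let $K$ be the dual of $H^\ord_\infty/(C/\Z_p)_\infty$. Proposition \ref{prop: cofree} and Theorem \ref{thm: flat} give exact sequences
\[
0\to K\to\bT\to\bT^\ao\to0,\qquad 0\to K\to(H^\ord_\infty)^\vee\to(C/\Z_p)^*\to0.
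\]
Both $K$ and $\bT^\ao$ are projective over $\Lambda$, by the argument used for $\bT$. Put $Q_\Lambda=\Hom_\Lambda(K,\Lambda)$ and dualize the two sequences. A generator of $\ker\phi_{2,1}$ identifies $\Ext^1_\Lambda((C/\Z_p)^*,\Lambda)$ with $C/\Z_p$.
\end{proof}

\begin{eg}\label{eg: 27}
Let $p=7$ and $N=27$. We show that $Q_\Lambda\not\cong\cH^{1,\ord}_\Lambda$ as Hecke modules. Let $\mathfrak h$ be Hida's cuspidal ordinary Hecke algebra. By Serre duality, $\cH^{1,\ord}_\Lambda$ is free of rank one over $\mathfrak h$, with $U'$ acting as $U_p$ (\cite{BP}, \cite[\S3.4]{CWE}). An isomorphism would therefore give $C/\Z_p\cong\mathfrak h/(y)$ for some $y\in\mathfrak h$.

The CM newform $f=q-2q^4-q^7+\cdots$ of weight two and level $27$ is ordinary at $7$. Let $\mathfrak m\subset\mathfrak h$ be its maximal ideal. Its residual representation is irreducible of conductor $27$, and $a_7(f)\equiv-(7+1)\pmod 7$. Ribet's level raising theorem, which allows the new prime to be the residue characteristic \cite[\S1]{Rib1}, gives a congruent newform of weight two on $\Gamma_0(189)$. Forms that are new at $7$ occur in the supersingular module, with $U_7$ acting as Frobenius \cite[\S3]{Rib2}. So $y\in\mathfrak m$.

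Let $\mathfrak p\subset\mathfrak m$ be the minimal prime of the CM family through $f$. The ring $\mathfrak h/(\mathfrak p,y)$ is finite over $\Z_p$, and it has dimension at least one by Krull's theorem. So it has a point of characteristic zero. At this point the weight is two and the $U_p$-eigenvalue is a root of unity, since this is true on $C$. But in weight two the $U_p$-eigenvalue of the CM family has complex absolute value $\sqrt7$. This is a contradiction.
\end{eg}

\section{The functional equation}\label{sec: FE}

Section \ref{sec: comparison} produced critical forms of weight $k$ from boundary sections of weight $2-k$. We now produce them from boundary sections of weight $k$.

\subsection{A second comparison map}

The formulas of Theorem \ref{thm: FE} define an involution $\iota$ of $\aT$. On $B$, the elements $\iota(T_\ell)$ and $\iota(U')$ act as $t_\ell$ and $U$. Let $D^{(k)}\subset D$ be the submodule on which $\lr z=z^k$ for all $z\in\Z_p^\times$, and let $B^{(k)}=B\cap D^{(k)}$.

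\begin{prop}\label{prop: second}
For all large $k$ there is an injection $J:B^{(k)}\to M^{\dagger,\crit}_{k,1}$ with $J\circ\iota(T)=T\circ J$ for all $T\in\aT$.
\end{prop}

\begin{proof}
Let $\beta$ be the endomorphism $p^{k-1}\lr p_NU^{-1}$ of $B^{(k)}$. For $y\in B^{(k)}$ put
\[
\Sigma(y)=\sum_{n\ge0}F^n\beta^ny,\qquad J(y)=\Sigma(y)-F\Sigma(Uy)=\sum_{n\ge0}F^n\delta\beta^ny.
\]
The last expression shows that $J(y)\in V$, that $UJ(y)=J(\beta y)$, and that $a_1(J(y))=a(y)$. So the image has slope $k-1$, and $J$ is equivariant as stated. Its kernel lies in $C$ by \eqref{eq: CBT}, and is therefore zero.

It remains to prove that $J(y)$ is overconvergent, and for this we may assume $N\ge5$. Then $D^{(k)}=\partial V_0\otimes\omega^k$ contains the closed submodule $D^+$ given by the completed stalks of $\omega^k$ at the supersingular points. The classical operator $t_p$ is an integral cohomological correspondence on $X$ \cite[\S3.1]{BP}. It respects the supersingular locus, and on the ordinary locus it is the sum of the correspondences $U$ and $p^{k-1}\lr p_NF$. Hence $t_p=U+p^{k-1}\lr p_NF$ preserves $D^+$.

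Modulo $p$, a local generator of $\omega$ at $v$ becomes a function in $\bar D_{r_0}$. Its $(p-1)$th power is the inverse of a local equation for the Hasse invariant, so it has a pole. Thus $D^+/p$ contains every element of $D^{(k)}/p$ with poles of order at most $k$. For large $k$, it follows from \eqref{eq: poles} that $t_p$ is locally nilpotent on $(D^{(k)}/D^+)/p$. The same is then true modulo every $p^m$.

From $\Sigma(y)=y+F\Sigma(\beta y)$ we get
\[
U\Sigma(y)=Uy+\Sigma(\beta y),\qquad p^{k-1}\lr p_NF\Sigma(y)=\Sigma(Uy)-Uy.
\]
So $t_p\Sigma(y)=\Sigma((U+\beta)y)$, and $U+\beta$ is an automorphism of $B^{(k)}$. The image of $\Sigma$ in $(D^{(k)}/D^+)/p^m$ is therefore a finite group on which $t_p$ is both surjective and nilpotent. It must vanish, so $\Sigma(B^{(k)})\subset D^+$. Taking $r=r_0$ in Section \ref{sec: comparison}, we conclude that $J(y)\in D^++FD^+\subset M^k_{\cE^\dagger}$. By Lemma \ref{lem: ML}, $J(y)$ is overconvergent.
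\end{proof}

\subsection{Proof of Theorem \ref{thm: FE}}

\begin{proof}
Let $I$ be the kernel of $\aT\to\bT$. By \eqref{eq: dual lattice}, $I$ kills $M^{\dagger,\crit}_{k,1}$ for $k\ge3$. By Proposition \ref{prop: second}, $\iota(I)$ kills $B^{(k)}$ for all large $k$. Equivalently, it kills the fiber of $P[1/p]$ at the point $[z]\mapsto z^{1-k}$. These points are Zariski dense in every branch, and $P[1/p]$ is projective over $\Lambda[1/p]$. So $\iota(I)$ kills $P$ and its submodule $\bT$. Hence $\iota(I)\subset I$, and $\iota$ descends to an involution of $\bT$.
\end{proof}

\end{document}
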